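\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{Nonautonomous saddle-node bifurcations:\\ A proof by contraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the saddle-node bifurcation theorems of Anagnostopoulou
and J\"ager for interval maps driven by a measure-preserving transformation or by
a homeomorphism of a compact metric space. One argument serves for both kinds of
forcing. Below the critical parameter, a logarithmic fibre coordinate turns the
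forward and backward graph transforms into contractions, so that Banach's theorem
yields the existence, separation and continuity of the invariant graphs. All
statements on Lyapunov exponents follow from one identity for the mean slope
between the graphs. No ergodic theorem is used.

As a by-product, we show that under deterministic forcing the two graphs always
touch at the critical parameter, as Anagnostopoulou and J\"ager conjectured.
\end{abstract}

\section{Introduction}

In a saddle-node bifurcation, an attracting and a repelling fixed point approach
each other, merge and disappear. A basic problem of nonautonomous bifurcation
theory is to decide how much of this picture survives when the system is driven
by an external process (see \cite[Chapter 9]{Arnold}). The usual model is a
family of skew products
\begin{equation}\label{e.skew}
 f_\beta:\Theta\times[a,b]\to\Theta\times[a,b]\ ,\qquad
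 (\theta,x)\mapsto(\omega\theta,f_{\beta,\theta}(x))\ ,
\end{equation}
with $\beta\in[0,1]$, in which invariant graphs take over the role of fixed
points. Suppose that in some region $\Gamma$ the fibre maps are increasing and
convex in $x$ and increasing in $\beta$. Anagnostopoulou and J\"ager
\cite[Theorems 4.1 and 6.1]{AJ} found, with almost no restriction on the
invertible map $\omega$, a critical parameter which separates three regimes.
\begin{itemize}
\item Below it, $\Gamma$ contains an attracting and a repelling invariant graph,
 a positive distance apart. Under deterministic forcing both are continuous.
\item At it, the two graphs either merge into a neutral one, or remain distinct
 but come arbitrarily close to each other.
\item Above it, $\Gamma$ contains no invariant graph.
\end{itemize}
Our aim is to prove these two theorems directly from Banach's fixed point theorem
and dominated convergence. They appear below as Theorems~\ref{t.random} and
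\ref{t.det}. Two phrases of the original statements have to be made precise when
$\omega$ is not ergodic, respectively not minimal. This is unavoidable, as
Remarks~\ref{r.random} and \ref{r.det} explain.

Earlier versions of the result concern convex differential equations over
strictly ergodic flows \cite{NOS,NO} and quasiperiodically forced maps
\cite{Jaeger}. The general proof in \cite{AJ} imports three theorems. Keller's
convexity theorem \cite{Keller} controls the number of graphs and their
exponents. Continuity is then deduced from the exponents, by representing every
ergodic measure of the skew product by a graph \cite[Theorem 1.8.4]{Arnold} and
applying the semi-uniform ergodic theorem of Sturman and Stark \cite{SS}. More
recently, Longo, N\'u\~nez and Obaya \cite{LNO} obtained the same pattern for
quadratic differential equations without recurrence assumptions, working with the
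flow on the hull and with exponential dichotomies.

None of these tools is needed here. Our main observation is that if a graph $p$
is pushed down by a definite amount, then in the coordinate $\log|x-p(\theta)|$
the dynamics contract uniformly below $p$ and expand uniformly above $p$. This is
just the fact that a convex function lies above its tangents. The invariant
graphs are therefore uniform limits, whatever the base, and their continuity is
automatic. For the exponents, we note that the logarithm of the mean slope between
the two graphs has integral zero. This is trivial below the critical parameter
and passes to the limit, where it settles both alternatives at once.

Several ingredients have a history. From \cite{AJ} we keep the iteration of the
boundary graphs, the comparison and midpoint arguments of Lemma~\ref{l.barrier}
and the monotone limit in $\beta$. The logarithmic distance is Thompson's metric
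\cite{Thompson}. That concavity and a strict subsolution produce contraction is
classical for monotone operators \cite{Krasnoselskii,Du}, and the same metric is
used for random systems in \cite{Chueshov}. Closest in spirit is the work of
Alsed\`a and Misiurewicz \cite{AM}, who derive fibrewise attraction from concavity
alone, for maps with an invariant zero line. The comparison of tangents with
chords, by which we treat exponents and count graphs, goes back to \cite{Keller}.
\medskip

Section~\ref{s.prelim} fixes the setting, and Section~\ref{s.construction}
contains the argument common to both kinds of forcing. The two theorems are read
off in Sections~\ref{s.random} and \ref{s.det}. The remaining sections are
complements: Section~\ref{s.pinched} proves the conjecture in
\cite[Remarks 6.2(d)]{AJ}, and Section~\ref{s.examples} gives two examples.

\section{Invariant graphs, Lyapunov exponents and barriers}\label{s.prelim}

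Let $X=[a,b]$ and $\ell=b-a$. We consider families \eqref{e.skew} whose fibre maps
$f_{\beta,\theta}:X\to X$ are $\mathcal C^2$ in $x$ and measurable in $\theta$.
Primes denote derivatives in $x$. We fix measurable functions
$\gamma^-<\gamma^+:\Theta\to X$ and put
$\Gamma_\theta=[\gamma^-(\theta),\gamma^+(\theta)]$ and
$\Gamma=\{(\theta,x)\mid x\in\Gamma_\theta\}$. Two settings are treated together.
\begin{itemize}
\item \emph{Random forcing.} $(\Theta,\mathcal B,\mu)$ is a probability space and
 $\omega$ is a bi-measurable bijection preserving $\mu$. Functions on $\Theta$,
 relations between them, suprema and infima are all understood modulo null sets.
\item \emph{Deterministic forcing.} $\omega$ is a homeomorphism of a compact
 metric space $\Theta$, and $f_\beta$ and $\gamma^\pm$ are continuous. Relations,
 suprema and infima refer to all $\theta\in\Theta$. The letter $\mu$ stands for an
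 arbitrary $\omega$-invariant Borel probability measure.
\end{itemize}
In either setting, the bounded measurable functions on $\Theta$ are complete in
the supremum norm.

By a \emph{graph} we always mean a measurable function $\varphi$ with
$\gamma^-\le\varphi\le\gamma^+$. Its \emph{graph transform} is the function
$T_\beta\varphi$ given by
\[
 (T_\beta\varphi)(\omega\theta)\ =\ f_{\beta,\theta}(\varphi(\theta))\ .
\]
We call $\varphi$ an \emph{invariant graph} of $f_\beta$ if
$T_\beta\varphi=\varphi$. Its \emph{Lyapunov exponent} is then
\[
 \lambda_\mu(\varphi)\ =\ \int_\Theta\log f'_{\beta,\theta}(\varphi(\theta))\,d\mu(\theta)\ .
\]
Graphs $\varphi\le\chi$ are \emph{uniformly separated} if $\inf(\chi-\varphi)>0$.
Otherwise they are called \emph{measurably pinched} in the random setting and
\emph{weakly pinched} in the deterministic one.

In this section and the next we make the following assumptions, labelled as in
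\cite{AJ}. Conditions (r2)--(r7) are required for all $\theta$ (almost all in the
random setting), all $\beta\in[0,1]$ and all $x\in\Gamma_\theta$, with positive
constants $c_1,c_2,C$.
\begin{itemize}
\item[(r1)] $f_0$ has two uniformly separated invariant graphs, and $f_1$ has no
 invariant graph;
\item[(r2)] $f_{\beta,\theta}(\gamma^\pm(\theta))\ge\gamma^\pm(\omega\theta)$;
\item[(r3)] $f_{\beta,\theta}(x)$ and $f'_{\beta,\theta}(x)$ are continuous in $(\beta,x)$;
\item[(r4)] $|\log f'_{\beta,\theta}(x)|\le\eta(\theta)$ for a $\mu$-integrable function $\eta$;
\item[(r5)] $f'_{\beta,\theta}(x)>0$;
\item[(r6)] $c_1\le\partial_\beta f_{\beta,\theta}(x)\le C$;
\item[(r7)] $f''_{\beta,\theta}(x)>c_2$.
\end{itemize}

\begin{definition}[Barriers]
A graph $\psi$ is a \emph{$\beta$-barrier} if $T_\beta\psi\le\psi$. It is a
\emph{strict $\beta$-barrier} if $\inf(\psi-T_\beta\psi)>0$.
\end{definition}

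In particular, every invariant graph of $f_\beta$ is a $\beta$-barrier.

\begin{lemma}\label{l.barrier}
\begin{itemize}
\item[(a)] A $\beta$-barrier is a strict $\beta'$-barrier for all $\beta'<\beta$.
\item[(b)] A strict $\beta$-barrier is a strict $\beta'$-barrier for all $\beta'$
 close to $\beta$.
\item[(c)] The mean of two uniformly separated invariant graphs $\varphi,\chi$ of
 $f_\beta$ is a strict $\beta$-barrier.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the lower and the upper bound in (r6). By (r7), the
function $f_{\beta,\theta}(x)-c_2x^2/2$ is convex on $\Gamma_\theta$. Hence
$T_\beta\big(\frac{\varphi+\chi}{2}\big)\le\frac{\varphi+\chi}{2}-\frac{c_2}{8}(\chi-\varphi)^2$,
which gives (c).
\end{proof}

\section{The construction of the invariant graphs}\label{s.construction}

Everything in this section holds for both kinds of forcing. We begin with the
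contraction argument.

\begin{proposition}\label{p.contraction}
If there is a strict $\beta$-barrier, then $f_\beta$ has uniformly separated
invariant graphs $\varphi^-_\beta<\varphi^+_\beta$ such that every $\beta$-barrier
lies between them. In the deterministic setting both are continuous.
\end{proposition}

\begin{proof}
We omit the index $\beta$. Choose a graph $\psi$ and $\eps>0$ with
$T\psi\le\psi-2\eps$, and let $p=\psi-\eps$. By (r2) and (r5), every graph
$\varphi\le\psi$ satisfies
\begin{equation}\label{e.trap}
 \gamma^-\ \le\ T\varphi\ \le\ T\psi\ \le\ p-\eps\ .
\end{equation}
In particular $p$ is a graph, and $Tp\le p-\eps$. Let $Y^-$ be the set of graphs
$\varphi\le p-\eps$ and $Y^+$ the set of graphs $\varphi\ge p+\eps=\psi$, so that
$\gamma^\pm\in Y^\pm$. By \eqref{e.trap}, $T$ maps $Y^-$ into itself. If
$\varphi\in Y^+$, then $T\psi\le\varphi\le T\gamma^+$. The intermediate value
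theorem, applied in each fibre, therefore gives a unique $S\varphi\in Y^+$ with
$TS\varphi=\varphi$. (It is measurable because, for $t\in\Gamma_\theta$, we have
$S\varphi(\theta)\ge t$ if and only if $\varphi(\omega\theta)\ge f_\theta(t)$.) We
equip each of $Y^\pm$ with the metric
\[
 \rho(\varphi,\chi)\ =\ \sup\big|\log|\varphi-p|-\log|\chi-p|\big|\ .
\]
As $\eps\le|\varphi-p|\le\ell$ on $Y^\pm$, this metric is bi-Lipschitz equivalent
to the supremum distance, and hence complete.

Now fix $\theta$. For $x\in\Gamma_\theta$ write $u=x-p(\theta)$ and
$v=f_\theta(x)-p(\omega\theta)$. Convexity and $Tp\le p-\eps$ give
\begin{equation}\label{e.tangent}
 f'_\theta(x)\,u\ \ge\ f_\theta(x)-f_\theta(p(\theta))\ \ge\ v+\eps\ .
\end{equation}
Dividing by $v$ and using $|v|\le\ell$, we obtain
\[
 \frac{d\log|v|}{d\log|u|}\ =\ \frac{f'_\theta(x)\,u}{v}\ \in\
 \begin{cases}
  (0,\,1-\eps/\ell] & \text{if } u,v<0\ ,\\
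  [1+\eps/\ell,\,\infty) & \text{if } u,v>0\ .
 \end{cases}
\]
Each of the two sign conditions defines an interval of points $x$. The first
contains $\varphi(\theta)$ for $\varphi\in Y^-$, and the second contains
$S\varphi(\theta)$ for $\varphi\in Y^+$. By the mean value theorem, $T$ contracts
$(Y^-,\rho)$ by the factor $1-\eps/\ell$, and $S$ contracts $(Y^+,\rho)$ by the
factor $(1+\eps/\ell)^{-1}$. By Banach's theorem, the uniform limits
\[
 \varphi^-=\lim_{n\to\infty}T^n\gamma^-\in Y^-
 \qquad\text{and}\qquad
 \varphi^+=\lim_{n\to\infty}S^n\gamma^+\in Y^+
\]
exist and are invariant graphs. They are at least $2\eps$ apart.

Let $\chi$ be a barrier. If $\varphi\in Y^-$ and $\varphi\le\chi$, then
$T\varphi\le T\chi\le\chi$. If $\varphi\in Y^+$ and $\chi\le\varphi$, then
$T\chi\le\varphi=TS\varphi$, and so $\chi\le S\varphi$. By induction
$T^n\gamma^-\le\chi\le S^n\gamma^+$ for all $n$, whence
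$\varphi^-\le\chi\le\varphi^+$.

In the deterministic setting, $f$ is continuous and injective on the compact set
$\Gamma$, so it has a continuous inverse on $f(\Gamma)$. Thus $T$ and $S$ preserve
continuity, and the uniform limits $\varphi^\pm$ are continuous.
\end{proof}

\begin{proposition}\label{p.critical}
The parameters which admit a strict barrier form an interval $[0,\beta_*)$ with
$0<\beta_*<1$. For $\beta>\beta_*$ there is no invariant graph. If
$\beta_k\nearrow\beta_*$ is a strictly increasing sequence, then
$\varphi^-_{\beta_k}$ increases to the lowest invariant graph $\varphi^-_{\beta_*}$
of $f_{\beta_*}$, and $\varphi^+_{\beta_k}$ decreases to the highest one,
$\varphi^+_{\beta_*}$. These two graphs are not uniformly separated.
\end{proposition}

\begin{proof}
The set of parameters in question contains $0$ by (r1) and
Lemma~\ref{l.barrier}(c), and does not contain $1$ by (r1) and
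Proposition~\ref{p.contraction}. By Lemma~\ref{l.barrier}(a) and (b), it equals
$[0,\beta_*)$ for some $\beta_*\in(0,1]$. An invariant graph at a parameter
$\beta>\beta_*$ would be a strict $\beta_*$-barrier, so there is none.

Every invariant graph at a parameter above $\beta_k$ is a $\beta_k$-barrier and
thus lies between $\varphi^-_{\beta_k}$ and $\varphi^+_{\beta_k}$. Hence the two
sequences are monotone, and their pointwise limits $\varphi^\pm_{\beta_*}$ enclose
all invariant graphs of $f_{\beta_*}$. By (r3) the limits are invariant themselves,
so $\beta_*<1$ by (r1). If they were uniformly separated, their mean would be a
strict $\beta_*$-barrier.
\end{proof}

\begin{lemma}\label{l.exponents}
Let $\beta\le\beta_*$. If $\varphi^-_\beta=\varphi^+_\beta$ $\mu$-a.e., then
$\lambda_\mu(\varphi^\pm_\beta)=0$. Otherwise
$\lambda_\mu(\varphi^-_\beta)<0<\lambda_\mu(\varphi^+_\beta)$.
\end{lemma}

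\begin{proof}
Consider the gap $d_\beta=\varphi^+_\beta-\varphi^-_\beta$ and the mean slope
\[
 s_\beta(\theta)\ =\ \int_0^1
 f'_{\beta,\theta}\big(\varphi^-_\beta(\theta)+t\,d_\beta(\theta)\big)\,dt\ .
\]
Since both graphs are invariant,
\begin{equation}\label{e.gap}
 d_\beta\circ\omega\ =\ s_\beta\, d_\beta\ .
\end{equation}
For $\beta<\beta_*$ the function $\log d_\beta$ is bounded, so the invariance of
$\mu$ gives
\begin{equation}\label{e.zero}
 \int_\Theta\log s_\beta\,d\mu\ =\ 0\ .
\end{equation}
By (r3) we have $s_{\beta_k}\to s_{\beta_*}$ pointwise, and
$|\log s_{\beta_k}|\le\eta$ by (r4). Dominated convergence extends \eqref{e.zero}
to $\beta=\beta_*$. Finally, (r7) gives
\[
 f'_{\beta,\theta}(\varphi^-_\beta(\theta))\ \le\ s_\beta(\theta)\ \le\
 f'_{\beta,\theta}(\varphi^+_\beta(\theta))\ ,
\]
with equalities where $d_\beta(\theta)=0$ and strict inequalities elsewhere. Take
logarithms and integrate.
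\end{proof}

\section{Saddle-node bifurcations: random forcing}\label{s.random}

\begin{theorem}[Random forcing, {\cite[Theorem 4.1]{AJ}}]\label{t.random}
In the random setting, assume (r1)--(r7). Then exactly one parameter
$\beta_\mu\in(0,1)$ has the following properties.
\begin{itemize}
\item For $\beta<\beta_\mu$, the map $f_\beta$ has uniformly separated invariant
 graphs $\varphi^-_\beta<\varphi^+_\beta$, with
 $\lambda_\mu(\varphi^-_\beta)<0<\lambda_\mu(\varphi^+_\beta)$. They are the only
 ones, in the sense that every invariant graph equals $\varphi^+_\beta$ on an
 $\omega$-invariant set and $\varphi^-_\beta$ on its complement.
\item For $\beta=\beta_\mu$, either $f_\beta$ has a unique invariant graph
 $\varphi_\beta$, and $\lambda_\mu(\varphi_\beta)=0$, or it has two distinct,
 measurably pinched invariant graphs $\varphi^-_\beta\le\varphi^+_\beta$, and
 $\lambda_\mu(\varphi^-_\beta)<0<\lambda_\mu(\varphi^+_\beta)$. These are the only
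 ones in the same sense.
\item For $\beta>\beta_\mu$, the map $f_\beta$ has no invariant graph.
\end{itemize}
\end{theorem}

\begin{remark}\label{r.random}
In \cite{AJ} the number of invariant graphs for $\beta<\beta_\mu$ is given as
exactly two. For ergodic $\mu$, this is literally what the theorem says. For
non-ergodic $\mu$ the count has to be understood as above, since gluing
$\varphi^-_\beta$ and $\varphi^+_\beta$ along a non-trivial invariant set always
produces a further invariant graph.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t.random}]
A parameter with these properties is the largest one that admits an invariant
graph, so it is unique. We take $\beta_\mu=\beta_*$.
Propositions~\ref{p.contraction} and \ref{p.critical} and Lemma~\ref{l.exponents}
give existence and non-existence, separation, pinching and the exponents. The two
alternatives at $\beta_\mu$ correspond to whether or not the lowest and the highest
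invariant graph coincide.

It remains to describe an arbitrary invariant graph $\varphi$ for
$\beta\le\beta_\mu$. Write $\varphi=\varphi^-_\beta+r\,d_\beta$ with $0\le r\le1$,
and with $r=0$ on the set $\{d_\beta=0\}$, which is invariant by \eqref{e.gap}. A
strictly convex function lies below its chords, so $r\circ\omega\le r$, with strict
inequality where $0<r<1$. But $r\circ\omega$ and $r$ have the same integral. Hence
$r$ is the indicator function of an invariant set.
\end{proof}

\section{Saddle-node bifurcations: deterministic forcing}\label{s.det}

\begin{theorem}[Deterministic forcing, {\cite[Theorem 6.1]{AJ}}]\label{t.det}
In the deterministic setting, assume the following for all $\beta\in[0,1]$,
$\theta\in\Theta$ and $x\in\Gamma_\theta$.
\begin{itemize}
\item[(d1)] $f_0$ has two disjoint continuous invariant graphs, and $f_1$ has no
 invariant graph;
\item[(d2)] $f_{\beta,\theta}(\gamma^\pm(\theta))\ge\gamma^\pm(\omega\theta)$;
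\item[(d3)] $f_{\beta,\theta}(x)$, $f'_{\beta,\theta}(x)$, $f''_{\beta,\theta}(x)$
 and $\partial_\beta f_{\beta,\theta}(x)$ are continuous in $(\beta,\theta,x)$;
\item[(d4)] $f'_{\beta,\theta}(x)>0$;
\item[(d5)] $\partial_\beta f_{\beta,\theta}(x)>0$;
\item[(d6)] $f''_{\beta,\theta}(x)>0$.
\end{itemize}
Then exactly one parameter $\beta_c\in(0,1)$ has the following properties, where
$\mu$ ranges over all $\omega$-invariant probability measures.
\begin{itemize}
\item For $\beta<\beta_c$, the map $f_\beta$ has continuous invariant graphs
 $\varphi^-_\beta<\varphi^+_\beta$, with
 $\lambda_\mu(\varphi^-_\beta)<0<\lambda_\mu(\varphi^+_\beta)$.
\item For $\beta=\beta_c$, there are two alternatives. Either $f_\beta$ has a unique
 invariant graph $\varphi_\beta$, which is continuous and has
 $\lambda_\mu(\varphi_\beta)=0$. Or it has two distinct, weakly pinched invariant
 graphs $\varphi^-_\beta\le\varphi^+_\beta$, which are lower and upper
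 semi-continuous, respectively. Their exponents vanish if they agree $\mu$-a.e., and
 satisfy $\lambda_\mu(\varphi^-_\beta)<0<\lambda_\mu(\varphi^+_\beta)$ otherwise.
\item For $\beta>\beta_c$, the map $f_\beta$ has no invariant graph.
\end{itemize}
\end{theorem}

\begin{remark}\label{r.det}
The two graphs in (d1) are called `distinct' in \cite{AJ}. For minimal $\omega$
this is the same as disjoint, since the set where they agree is closed and
invariant. In general it must be read as `distinct in every fibre', or else the
statement fails (Section~\ref{s.examples}). No case in which the conclusion holds
is lost by this reading, because the conclusion at $\beta=0$ itself provides two
disjoint continuous invariant graphs.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t.det}]
The pointwise minimum and maximum of the graphs in (d1) are invariant, and they are
uniformly separated because $\Theta$ is compact. This gives (r1). Conditions
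(r2)--(r7), with constant $\eta$, follow from (d2)--(d6) and the compactness of
$[0,1]\times\Gamma$. So Section~\ref{s.construction} applies, and we take
$\beta_c=\beta_*$. Uniqueness is clear as before, and Lemma~\ref{l.exponents} gives
all statements on exponents.
\smallskip

\noindent\underline{$\beta\ne\beta_c$:}\quad These cases are contained in
Propositions~\ref{p.contraction} and \ref{p.critical}.
\smallskip

\noindent\underline{$\beta=\beta_c$:}\quad By Proposition~\ref{p.critical}, the
lowest invariant graph is an increasing limit of continuous functions, and the
highest is a decreasing one. They are therefore lower and upper semi-continuous,
respectively. If they coincide, they form the only invariant graph, and it is
continuous. If not, they are weakly pinched by the same proposition.
\end{proof}

\section{Pinched invariant graphs}\label{s.pinched}

Two weakly pinched semi-continuous graphs are called \emph{pinched} if they agree
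at some point. This is a stronger property, since the gap is only upper
semi-continuous and need not attain its infimum. For invariant graphs over a minimal
base the two notions agree, as shown in \cite[Section 3]{AJ}. It is conjectured in
\cite[Remarks 6.2(d)]{AJ} that the critical graphs are pinched over any base. We
confirm this by following the minima of the subcritical gaps. The argument is
modelled on the extraction of a bounded solution from a linear system that loses its
exponential dichotomy \cite{SackerSell,Selgrade}.

\begin{theorem}
Under the assumptions of Theorem~\ref{t.det}, there is a point $\theta_*\in\Theta$
with $\varphi^-_{\beta_c}(\theta_*)=\varphi^+_{\beta_c}(\theta_*)$.
\end{theorem}

\begin{proof}
Let $\beta_k\nearrow\beta_c$ strictly, and let $\theta_k$ minimise the positive
continuous function $d_k=d_{\beta_k}$. Since $d_k$ decreases to $d_{\beta_c}$ and
$\inf d_{\beta_c}=0$, we have $d_k(\theta_k)\to0$. The slopes $s_\beta$ are uniformly
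bounded away from $0$ and $\infty$, so \eqref{e.gap} gives
$d_k(\omega^n\theta_k)\to0$ for each $n\in\Z$. After passing to a diagonal
subsequence, $\theta_k\to\theta_*$ and $\varphi^-_{\beta_k}(\omega^n\theta_k)\to x_n$
for each $n\in\Z$. Then $(\omega^n\theta_*,x_n)_{n\in\Z}$ is an orbit of
$f_{\beta_c}$ in $\Gamma$, and
\[
 s_{\beta_k}(\omega^n\theta_k)\ \longrightarrow\ a_n:=f'_{\beta_c,\omega^n\theta_*}(x_n)\ .
\]
By \eqref{e.gap}, the limits $A_n=\lim_k d_k(\omega^n\theta_k)/d_k(\theta_k)$ exist
and satisfy $A_{n+1}=a_nA_n$. By the choice of $\theta_k$, we have $A_n\ge1$ for all
$n\in\Z$.

Let $\varphi$ be any invariant graph of $f_{\beta_c}$, and put
$e_n=\varphi(\omega^n\theta_*)-x_n$. Taylor's formula and (r7) give
$e_{n+1}\ge a_ne_n+c_2e_n^2/2$. With $L=\sup_n a_n<\infty$, the numbers
$z_n=e_n/A_n$ therefore satisfy
\[
 |z_n|\le\ell\qquad\text{and}\qquad
 z_{n+1}-z_n\ \ge\ \frac{c_2A_n}{2a_n}\,z_n^2\ \ge\ \frac{c_2}{2L}\,z_n^2\ .
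\]
Thus $(z_n)_{n\in\Z}$ is bounded and non-decreasing, and its limits at $\pm\infty$
are both zero. So it vanishes identically. In particular $\varphi(\theta_*)=x_0$ for
every invariant graph $\varphi$.
\end{proof}

\section{Two examples}\label{s.examples}

We illustrate Remarks~\ref{r.random} and \ref{r.det}. Let $\omega$ be the identity
on $\Theta=\{0,1\}$, with the uniform measure. Take $X=[-2,2]$,
$\gamma^\pm\equiv\pm\frac12$ and
\[
 f_{\beta,\theta}(x)\ =\ x+\tfrac1{25}\,(4-x^2)\,\big(x^2+\beta-h(\theta)\big)\ ,
 \qquad 0\le h\le\tfrac19\ .
\]
These are increasing diffeomorphisms of $X$ which satisfy (d2)--(d6), and hence
(r2)--(r7). The fixed points in $\Gamma_\theta$ are $\pm\sqrt{h(\theta)-\beta}$ if
$\beta\le h(\theta)$, and there are none otherwise.

If $h\equiv\frac19$, then (r1) holds and $\beta_\mu=\frac19$. For $\beta<\beta_\mu$
there are four invariant graphs, one for each choice of signs, in agreement with
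Theorem~\ref{t.random}.

If $h(0)=0$ and $h(1)=\frac19$, then $f_0$ has two different continuous invariant
graphs, which meet over $\theta=0$. There is no invariant graph for any $\beta>0$,
and so no critical parameter in $(0,1)$.

\end{document}
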